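\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On the Characterisation of Vectorial Absolute Minimisers in $L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
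\subjclass[2020]{Primary 49K20, 35J94; Secondary 35J47}
\keywords{Absolute minimisers, Aronsson system, $\infty$-Laplacian, Calculus of Variations in $L^\infty$, invariant measures.}

\begin{abstract}
Let $H(x,\eta,P)$ be convex and continuously differentiable in $(\eta,P)$. We determine which $C^1$ maps $u:\Om\subseteq\R^n\to\R^N$ are absolute minimisers of $\esssup H(\cdot,u,Du)$, in all dimensions and with no assumption on the rank. Two conditions are necessary and sufficient. The first is a weak form of the tangential Aronsson system. The second is that
\[
\Div(\mu H_P)=\mu H_\eta
\]
has a nonzero measure solution $\mu\geq0$ on each \emph{summit}, that is, on each invariant and cocompact set of local maxima of the energy density. As a consequence, we prove the conjecture recorded by Abugirda and Katzourakis that absolute minimisers need not solve the full Aronsson system, and for the $\infty$-Laplacian we find exactly the ranks at which this happens. We also show that vectorial absolute minimality is not a local property, even for analytic maps on convex domains. Hence no system of pointwise equations characterises it.
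\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\R^n$ be open. This paper concerns the functional
\begin{equation}\label{E}
E_\infty(u,U):=\esssup_{U}H(\cdot,u,Du),\qquad U\Subset\Om,
\end{equation}
on maps $u:\Om\to\R^N$. Following Aronsson \cite{A}, $u$ is an \emph{absolute minimiser} if
\begin{equation}\label{AM}
E_\infty(u,U)\leq E_\infty(u+\phi,U)
\end{equation}
for every open $U\Subset\Om$ and every Lipschitz map $\phi$ which vanishes outside $U$. For $N=1$ and suitable convex $H(x,P)$, absolute minimisers are precisely the viscosity solutions of Aronsson's equation \cite{J,BJW,Y}. For $N\geq2$ it has been an open problem to identify the equations which play this role.

The natural candidate is the Aronsson system, which Katzourakis \cite{K1} derived as a formal limit of Euler--Lagrange equations in $L^p$. For the Euclidean norm, $H=|P|^2$, it is the $\infty$-Laplacian, and it consists of a tangential and a normal part:
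\begin{align}
Du\,D\big(|Du|^2\big)&=0,\label{tan}\\
|Du|^2[Du]^\bot\Delta u&=0.\label{nor}
\end{align}
Here $[Du]^\bot$ projects on the orthogonal complement of the range of $Du$. Absolute minimisers of class $C^2$ satisfy \eqref{tan}, see \cite{K1}, while \eqref{tan} and \eqref{nor} together do not imply minimality \cite{KS}. The status of \eqref{nor} has remained unclear. The recent survey \cite[\S3.7]{AK} records the standing conjecture that the full system cannot be deduced from absolute minimality.

We solve the characterisation problem for $C^1$ maps, and the conjecture follows. Our hypotheses throughout are these.
\begin{itemize}
\item[(H)] The map $u$ is in $C^1(\Om)^N$. The function $H(x,\eta,P)$ is continuous on $\Om\times\R^N\times\R^{N\times n}$ and convex in $(\eta,P)$. The derivatives $H_\eta$, $H_P$ exist and are continuous near $\{(x,u(x),Du(x)):x\in\Om\}$.
\end{itemize}
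We write
\[
h:=H(\cdot,u,Du),\qquad A:=H_P(\cdot,u,Du),\qquad B:=H_\eta(\cdot,u,Du).
\]
These are continuous on $\Om$, with values in $\R$, $\R^{N\times n}$ and $\R^N$ respectively.

\begin{definition}\label{def}
Let $F\subseteq\Om$ be relatively closed. A vector $\nu\neq0$ is an \emph{exterior normal} to $F$ at $x\in F$ if, for small $t>0$, the open ball with centre $x+t\nu$ and radius $t|\nu|$ misses $F$. We call $F$ \emph{invariant} if $A(x)\nu=0$ for all such $x$ and $\nu$.

A \emph{summit} is a nonempty set of the form $S=\{h\geq c\}\setminus F$, where
\begin{itemize}
\item[(a)] $F$ is invariant (possibly empty) and $\{h>c\}\subseteq F\subseteq\{h\geq c\}$;
\item[(b)] some nonempty compact set $K\subseteq S$ meets every invariant set $F'$ with $F\subsetneq F'\subseteq\{h\geq c\}$.
\end{itemize}
\end{definition}

On the open set $\Om\setminus F$ we have $h\leq c$, with equality exactly on $S$. Thus a summit consists of local maxima of $h$. When $u$ and $H$ are $C^2$, the definition has a dynamical meaning (Lemma \ref{orbits}). The rows of $A$ are then $C^1$ vector fields, and their flows partition $\Om$ into orbits. Invariant sets are closed unions of orbits. If $h$ is constant on orbits, a summit is a union of orbits in $\{h=c\}$ which is open in $\{h\geq c\}$ and has a compact subset meeting all of these orbits.

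Our main result is the following.

\begin{theorem}[Characterisation of absolute minimisers]\label{main}
Assume {\rm(H)}, with $n,N\geq1$. Then $u$ is an absolute minimiser of \eqref{E} if and only if both of the following hold.

\smallskip
\noindent{\rm(i)} Every superlevel set $\{h\geq c\}$ is invariant.

\smallskip
\noindent{\rm(ii)} For every summit $S=\{h\geq c\}\setminus F$ there is a nonzero Radon measure $\mu\geq0$ on $\Om\setminus F$, concentrated on $S$, such that
\begin{equation}\label{div}
\Div(\mu A)=\mu B\quad\text{in the sense of distributions on }\Om\setminus F.
\end{equation}
\end{theorem}

For $C^2$ data, (i) is the tangential system $A\,Dh=0$. If also $B=0$, then \eqref{div} says that $\mu$ is preserved by the flows of all the rows of $A$. Condition (ii) is empty when $h$ has no local maxima. It also disappears when a dummy variable is added, which gives the exact variational meaning of the tangential system.

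\begin{corollary}[The tangential system]\label{cortan}
Assume {\rm(H)}. Then {\rm(i)} holds if and only if $\tilde u(x,t):=u(x)$ is an absolute minimiser on $\Om\times\R$ of $\esssup\big(H(x,\tilde u,D_x\tilde u)+|D_t\tilde u|^2\big)$.
\end{corollary}

At the other extreme, for an immersion the whole domain is a summit.

\begin{corollary}[Immersions]\label{corimm}
Let $H=|P|^2$, let $\Om$ be connected, and let $u\in C^2(\Om)^N$ have $\rk(Du)=n$ everywhere. Then $u$ is an absolute minimiser if and only if $|Du|$ is constant and
\begin{equation}\label{psi}
\Delta u+Du\,D\psi=0\quad\text{for some }\psi\in C^1(\Om).
\end{equation}
\end{corollary}

The normal component of \eqref{psi} is \eqref{nor}. Its tangential component requires a certain vector field to be a gradient, and this requirement is absent from the $\infty$-Laplacian. The two corollaries settle the conjecture in a sharp form.

\begin{corollary}[The normal system]\label{cornor}
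Let $H=|P|^2$. Every $C^2$ absolute minimiser satisfies \eqref{nor} at the points where $\rk(Du)$ is $0$ or $\min\{n,N\}$. For each $r$ with $0<r<\min\{n,N\}$ there is an analytic absolute minimiser $\R^n\to\R^N$ of constant rank $r$ which violates \eqref{nor} at every point.
\end{corollary}

When $A$ has rank one, the orbits are curves and (ii) can be stated without measures.

\begin{corollary}[Rank one]\label{corone}
Assume {\rm(H)}, that $B=0$, and that $A$ is locally Lipschitz and has rank one everywhere. Then $u$ is an absolute minimiser if and only if $h$ is constant on every orbit, and every summit contains an orbit along which the range of $A$ is constant.
\end{corollary}

This covers the operator norm $H=\|P\|$, for $C^2$ maps whose largest singular value is positive and simple. The orbits are then the curves of greatest stretch. The criterion says that the stretch is constant along each curve, and that in each summit \emph{at least one} curve is mapped into a straight line. A condition of this kind cannot be checked locally.

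\begin{corollary}[Failure of locality]\label{corloc}
Let $H=|P|^2$ and $n,N\geq2$.

\smallskip
\noindent{\rm(a)} There is an analytic map on $\R^n\setminus\{0\}$ which is an absolute minimiser on every convex open subset, but not on $\R^n\setminus\{0\}$.

\smallskip
\noindent{\rm(b)} If $n\geq3$, there are convex open sets $\Om^+$, $\Om^-$ with convex union, and an analytic map which is an absolute minimiser on each of them but not on $\Om^+\cup\Om^-$.
\end{corollary}

In particular, no local notion of solution, of any system of any order, can characterise vectorial absolute minimisers.

The difficulty in Theorem \ref{main} is that the sets $U$ in \eqref{AM} are arbitrary, and the maximum of $h$ over $\ov U$ may be attained on an irregular boundary. In Section \ref{s2} we prove a rigidity property which deals with this: a variation that lowers the energy has a definite size on every invariant subset of $\{h\geq\max_{\ov U}h\}$ which touches $\ov U$. Under (i), a failure of minimality therefore produces a summit. In Section \ref{s3} we construct barriers on summits. They give Harnack inequalities for solutions of \eqref{div}, and they prevent the measures obtained by duality from escaping to the boundary. Section \ref{s4} contains the proofs of the corollaries and two examples.

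We close with some related work. Ayanbayev and Katzourakis \cite{AyK} describe $C^1$ absolute minimisers through a family of divergence systems with measure parameters, indexed by all subdomains. Katzourakis \cite{K4} characterises absolute minimisers, in much greater generality, by the nonnegativity of a one-sided derivative of $E_\infty$ along every variation. Our starting point, Lemma \ref{lin}, is an elementary case of that principle. Theorem \ref{main} removes the quantification over subdomains and variations, leaving conditions on sets determined by $u$.

Measure solutions of divergence equations were used for scalar problems by Evans and Yu \cite{EY}, for global vectorial minimisers by Katzourakis and Moser \cite{KM}, and for critical maps between closed manifolds by Moser \cite{M}. Obtaining invariant measures from the Hahn--Banach theorem is a classical device, used for instance by Sullivan \cite{Su}. The description of invariance by exterior normals is due to Bony \cite{Bo}.

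The different behaviour of \eqref{tan}--\eqref{nor} on sets of different rank was analysed for $n=2$ in \cite{K2}, where $|Du|$ is shown to be locally constant on the set of full rank. For the operator norm, Sheffield and Smart \cite{SS} characterised smooth \emph{tight} maps with a principal direction by requiring every curve of greatest stretch to be mapped to a line at constant speed. This should be compared with Corollary \ref{corone}. We do not treat maps which are merely Lipschitz, nor the existence of absolute minimisers.

\subsection{Preliminaries.}
We write $P:Q=\sum_{\alpha,i}P_{\alpha i}Q_{\alpha i}$, $\mB_r(x)$ for an open ball, $\mB_r=\mB_r(0)$, and $\chi_U$ for a characteristic function. Closures of subsets of $\Om$ are taken in $\Om$. The space $\Lip_0(U)$ consists of the Lipschitz maps $\R^n\to\R^N$ which vanish outside $U$. We set
\[
L\phi:=A:D\phi+B\cdot\phi .
\]
If $\phi\in\Lip_0(U)$, then $L\phi=0$ a.e.\ outside $U$. A Radon measure $\mu\geq0$ on an open set $O\subseteq\Om$ is \emph{balanced} if $\int L\phi\,d\mu=0$ for all $\phi\in C^1_c(O)^N$. This is the meaning of \eqref{div}. Unless a measure is specified, ``a.e.'' refers to Lebesgue measure.

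\begin{lemma}\label{lin}
Let $U\Subset\Om$ be open and nonempty, and let $c:=\max_{\ov U}h$. Then \eqref{AM} fails on $U$ if and only if there are $\phi\in\Lip_0(U)$ and $\delta>0$ such that
\begin{equation}\label{bad}
L\phi\leq-1\quad\text{a.e.\ on }U\cap\{h>c-\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $E_\infty(u+\phi,U)\leq c-2\delta$. By convexity,
\[
L\phi\leq H(\cdot,u+\phi,Du+D\phi)-h\leq-\delta
\]
a.e.\ on $U\cap\{h>c-\delta\}$, so $\phi/\delta$ satisfies \eqref{bad}. Conversely, by (H),
\[
H(\cdot,u+t\phi,Du+tD\phi)=h+tL\phi+o(t)\quad\text{in }L^\infty(U).
\]
If \eqref{bad} holds, this is at most $c-t/2$ for small $t>0$.
\end{proof}

Every neighbourhood of the compact set $T:=\ov U\cap\{h=c\}$ contains $\ov U\cap\{h>c-\delta\}$ for some $\delta>0$. Hence, to disprove \eqref{AM}, it suffices to bound $L\phi$ above by a negative constant a.e.\ in $U$ near $T$.

The next lemma lets us test balanced measures, which may be singular, with Lipschitz maps. Let $\rho_\e\geq0$ be a standard mollifier.

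\begin{lemma}\label{moll}
Let $\beta$ be Lipschitz with compact support in an open set $O\subseteq\Om$. Then $L(\rho_\e*\beta)-\rho_\e*(L\beta)\to0$ uniformly. Suppose further that $\mu$ is balanced on $O$, that $f$ is bounded and upper semicontinuous with compact support in $O$, and that $L\beta\leq f$ a.e.\ in a neighbourhood of $\supp\mu$. Then $\int f\,d\mu\geq0$.
\end{lemma}

\begin{proof}
The difference at $x$ equals
\[
\int\rho_\e(x-y)\Big[\big(A(x)-A(y)\big):D\beta(y)+\big(B(x)-B(y)\big)\cdot\beta(y)\Big]dy,
\]
which tends to zero uniformly by the continuity of $A$ and $B$. It follows that $\limsup_{\e\to0}L(\rho_\e*\beta)\leq f$ at each point of $\supp\mu$. The functions $L(\rho_\e*\beta)$ are uniformly bounded, are supported in a fixed compact subset of $O$, and have $\mu$-integral zero. Fatou's lemma gives the claim.
\end{proof}

\section{Rigidity of energy-decreasing variations.}\label{s2}

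We first show that an invariant set contains, to first order, the row space of $A$ at each of its points, with an error that does not depend on the set.

\begin{lemma}\label{inv}
{\rm(a)} For each compact $Q\subseteq\Om$ there are $r_0>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{flat}
\dist\big(x+A(x)^\top v,\,F\big)\leq\omega(|v|)\,|v|
\end{equation}
for all invariant sets $F$, all $x\in F\cap Q$ and all $v\in\R^N$ with $|v|\leq r_0$.

\smallskip
\noindent{\rm(b)} The closure of any union of invariant sets is invariant.
\end{lemma}

\begin{proof}
(a) Put $y(t)=x+tA(x)^\top v$ and $d(t)=\dist(y(t),F)$ for $0\leq t\leq1$. If $r_0$ is small, $y(t)$ has a nearest point $z\in F$, and $|z-x|\leq2|A(x)||v|$. Suppose $d(t)>0$. Then $\nu=(y(t)-z)/d(t)$ is an exterior normal at $z$, so $A(z)\nu=0$. Moreover $d(s)\leq|y(s)-z|$, with equality at $s=t$. If $d'(t)$ exists, it follows that
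\[
d'(t)=\nu\cdot A(x)^\top v=\big((A(x)-A(z))\nu\big)\cdot v.
\]
Since $d$ is Lipschitz and $d(0)=0$, \eqref{flat} follows from the uniform continuity of $A$ near $Q$.

(b) Let $F$ be the closure of the union. Since $r_0$ and $\omega$ are independent of the invariant set, \eqref{flat} passes to the limit and holds at each $x\in F$. Suppose $\nu$ is a unit exterior normal at $x$ and $\xi:=A(x)\nu\neq0$. The exterior ball gives $\dist(x+tA(x)^\top\xi,F)\geq t|\xi|^2-O(t^2)$ as $t\to0^+$, contradicting \eqref{flat}.
\end{proof}

Next we prove a growth estimate, which we shall apply to the restriction of a variation to these row spaces.

\begin{lemma}[Linear growth]\label{growth}
Let $\Lambda\geq1$. There is $\kappa_0=\kappa_0(N,\Lambda)\in(0,1]$ with the following property. If $g:\ov{\mB_r}\subseteq\R^N\to\R^N$ is $\Lambda$-Lipschitz, $g(0)\neq0$ and
\[
\dv g\leq-\tfrac12\chi_{\{g\neq0\}}\quad\text{a.e.},
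\]
then $\max|g|\geq\kappa_0r$.
\end{lemma}

\begin{proof}
Fix $R>1$ with $e^{(R-1)/4}>(R\Lambda)^N$. We claim that if $|g(v)|=\e>0$ and $|v|+R\e\leq r$, then $|g|=2\e$ at some point of $\ov{\mB_{R\e}(v)}$.

If not, $|g|<2\e$ on this ball. Let $V(s)$ be the volume of $\mB_s(v)\cap\{g\neq0\}$. By the divergence theorem, for a.e.\ $s<R\e$,
\[
\tfrac12V(s)\leq\int_{\partial\mB_s(v)}|g|\leq2\e V'(s).
\]
Hence $V(R\e)\geq e^{(R-1)/4}V(\e)$. But $g\neq0$ on $\mB_{\e/\Lambda}(v)$, so $V(\e)>0$ and $V(R\e)\leq(R\Lambda)^NV(\e)$. This contradiction proves the claim.

Starting from $v_0=0$, the claim gives points $v_k$ with $|g(v_k)|=\e_k:=2^k|g(0)|$ and $|v_{k+1}-v_k|\leq R\e_k$. In particular $|v_k|\leq R\e_k$. The construction continues until $|v_k|+R\e_k>r$, and at that step $\e_k>r/(2R)$. We take $\kappa_0=1/(2R)$.
\end{proof}

\begin{proposition}[Rigidity]\label{rigid}
Let $U,c,\phi,\delta$ be as in \eqref{bad}. There is $\kappa>0$ such that every invariant set $F\subseteq\{h\geq c\}$ which meets $\ov U$ contains a point where $|\phi|\geq\kappa$.
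\end{proposition}

\begin{proof}
Let $T=\ov U\cap\{h=c\}$. Let $a\geq1$ bound $|A|$ on a neighbourhood of $T$, and put $\Lambda=\max\{1,a\Lip(\phi)\}$. Let $\kappa_0$ be given by Lemma \ref{growth}.

Consider a point $y$ with
\begin{equation}\label{y}
\dist(y,T)<r,\qquad0<|\phi(y)|<r.
\end{equation}
If $r$ is small enough, independently of $y$, then $\mB_{2ar}(y)\Subset\{h>c-\delta\}$, and a.e.\ on this ball we have $|(A-A(y)):D\phi|\leq\frac14$ and $|B\cdot\phi|\leq\frac14$. By \eqref{bad},
\begin{equation}\label{frozen}
A(y):D\phi\leq-\tfrac12\chi_U\quad\text{a.e.\ on }\mB_{2ar}(y).
\end{equation}
For $v\in\R^N$ with $|v|\leq r$ define
\[
g(v):=\phi\big(y+A(y)^\top v\big),\qquad g_\e(v):=(\rho_\e*\phi)\big(y+A(y)^\top v\big).
\]
The chain rule and \eqref{frozen} give, for small $\e$,
\[
\dv g_\e(v)\leq-\tfrac12(\rho_\e*\chi_U)\big(y+A(y)^\top v\big).
\]
The right hand side is nonpositive. It tends to $-\frac12$ where $g(v)\neq0$, because $U$ is open. Since $g_\e\to g$ uniformly, we obtain $\dv g\leq-\frac12\chi_{\{g\neq0\}}$ in distributions, and hence a.e. Lemma \ref{growth} yields $\max|g|\geq\kappa_0r$.

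By \eqref{bad}, the set $\{\phi\neq0\}$ is dense in $U\cap\{h>c-\delta\}$. So each $x\in T$ with $|\phi(x)|<r$ is a limit of points satisfying \eqref{y}. Passing to the limit, we get
\begin{equation}\label{nondeg}
\max_{|v|\leq r}\big|\phi\big(x+A(x)^\top v\big)\big|\geq\kappa_0r\qquad\text{for all }x\in T,
\end{equation}
the case $|\phi(x)|\geq r$ being trivial.

Now apply Lemma \ref{inv} with $Q=T$, and fix a small $r\leq r_0$ with $\Lip(\phi)\,\omega(r)\leq\kappa_0/4$. If $F$ is as in the statement, any $x\in F\cap\ov U$ belongs to $T$. By \eqref{flat} and \eqref{nondeg}, $F$ contains a point where $|\phi|\geq\kappa:=\kappa_0r/2$.
\end{proof}

\section{Barriers and measures on summits.}\label{s3}

We begin with a computation that will be used twice. Let $\mB_r(z)\Subset\Om$ and $x\in\partial\mB_r(z)$, and suppose that $\xi:=A(x)(z-x)\neq0$. For small $\e\geq0$ set
\begin{equation}\label{cap}
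\beta_\e(y):=-\big((r+\e)^2-|y-z|^2\big)^+\frac{\xi}{|\xi|^2}.
\end{equation}
Then $\beta_\e\in\Lip_0(\mB_{r+\e}(z))$, and in this ball
\[
L\beta_\e(y)=-\frac{2\,\xi\cdot A(y)(z-y)}{|\xi|^2}+B(y)\cdot\beta_\e(y).
\]
The right hand side tends to $-2$ as $(y,\e)\to(x,0)$. Hence $x$ has an open neighbourhood $Q$ such that
\begin{equation}\label{capineq}
L\beta_\e\leq-1\quad\text{on }Q\cap\mB_{r+\e}(z),\ \text{ for all small }\e\geq0.
\end{equation}

Now let $S=\{h\geq c\}\setminus F$ be a summit, let $K$ be as in Definition \ref{def}, and put $O:=\Om\setminus F$. Fix an open set $W$ with $K\subseteq W\Subset O$. By a \emph{barrier} we mean a triple $(V,\beta,C)$, where $V\Subset O$ is open, $\beta\in\Lip_0(V)$, $C\subseteq\ov V$ is compact, and
\[
C\cap S\subseteq W,\qquad L\beta\leq-1\ \text{ a.e.\ on }V\setminus C.
\]
With $M:=1+\|L\beta\|_{L^\infty}$, a barrier satisfies
\begin{equation}\label{barrier}
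L\beta\leq M\chi_C-\chi_V\quad\text{a.e.}
\end{equation}
The right hand side is upper semicontinuous. So Lemma \ref{moll} gives the Harnack inequality
\begin{equation}\label{harnack}
\mu(V)\leq M\mu(C)\leq M\mu(W)
\end{equation}
for each measure $\mu$ which is concentrated on $S$ and balanced on an open set containing $\ov V\cup W$.

\begin{lemma}[Existence of barriers]\label{exhaust}
Every compact subset of $O$ is contained in the set $V$ of some barrier.
\end{lemma}

\begin{proof}
If $(V_1,\beta^1,C_1)$ and $(V_2,\beta^2,C_2)$ are barriers, so is $(V_1\cup V_2,\beta^1+\beta^2,C_1\cup C_2)$, because $L\beta^j\leq0$ a.e.\ outside $C_j$. Let $G$ be the union of the sets $V$ of all barriers. Each compact subset of $G$ is then covered by a single barrier, and it suffices to prove that $G=O$.

If $V$ is a ball compactly contained in $W$ or in $O\setminus S$, then $(V,0,\ov V)$ is a barrier. Therefore the relatively closed set $F':=\Om\setminus G$ satisfies
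\[
F\subseteq F'\subseteq\{h\geq c\},\qquad F'\cap K=\emptyset.
\]
We show that $F'$ is invariant. Definition \ref{def}(b) then gives $F'=F$, as required.

Suppose that $\nu$ is an exterior normal to $F'$ at $x$ and $A(x)\nu\neq0$. Since $F\subseteq F'$ and $F$ is invariant, $x\notin F$. Take $z=x+t\nu$ and $r=t|\nu|$, with $t>0$ so small that $\ov{\mB_r(z)}$ lies in $O$ and meets $F'$ only at $x$. Let $\beta_\e$ and $Q$ be as in \eqref{cap} and \eqref{capineq}. For small $\e>0$, the ball $\mB_{r+\e}(z)$ is compactly contained in $O$, and the compact set $\ov{\mB_{r+\e}(z)}\setminus Q$ lies in $G$. This compact set is therefore covered by a barrier $(V,\beta,C)$.

Put $\lambda=1+\|L\beta_\e\|_{L^\infty}$. Then $L(\beta_\e+\lambda\beta)\leq-1$ a.e.\ on $V\setminus C$ by the choice of $\lambda$. The same inequality holds a.e.\ on $\mB_{r+\e}(z)\setminus V$ by \eqref{capineq}. Hence
\[
\big(V\cup\mB_{r+\e}(z),\ \beta_\e+\lambda\beta,\ C\big)
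\]
is a barrier. It covers $x$, contrary to $x\in F'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Necessity of (i).} Suppose that $\nu$ is an exterior normal to $\{h\geq c\}$ at $x$ and $A(x)\nu\neq0$. Choose a ball $U=\mB_r(z)\Subset\Om$, with $z=x+t\nu$ and $r=t|\nu|$, whose closure meets $\{h\geq c\}$ only at $x$. Then the maximum of $h$ on $\ov U$ is attained only at $x$. By \eqref{capineq} with $\e=0$ and Lemma \ref{lin}, \eqref{AM} fails on $U$.

\smallskip
\emph{Necessity of (ii).} Let $u$ be an absolute minimiser, let $S$ be a summit, and let $O$ and $W$ be as above. By Lemma \ref{exhaust} there are barriers $(V_k,\beta^k,C_k)$ with
\[
\ov W\subseteq V_1,\qquad\ov{V_k}\subseteq V_{k+1},\qquad\bigcup_kV_k=O.
\]
Let $M_k$ be their constants in \eqref{barrier}. The maximum of $h$ on $\ov{V_k}$ is $c$, and it is attained exactly on the nonempty compact set $T_k:=S\cap\ov{V_k}$.

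Fix $k$. Choose $\theta\in C_c(W)$ with $0\leq\theta\leq1$ and $\theta=1$ near $C_k\cap S$, and set $g:=M_k\theta-1$. By \eqref{barrier}, $L\beta^k\leq g$ a.e.\ in $V_k$ near $T_k$. Consider the convex cone
\[
\mathcal C:=\big\{(L\phi+tg)|_{T_k}\,:\,\phi\in C^1_c(V_k)^N,\ t\geq0\big\}\subseteq C(T_k).
\]
It contains no strictly negative function. Otherwise, by continuity, $L(\phi+t\beta^k)$ would be bounded above by a negative constant a.e.\ in $V_k$ near $T_k$, and Lemma \ref{lin} would contradict \eqref{AM}.

The strictly negative functions form an open convex cone in $C(T_k)$. By the Hahn--Banach and Riesz theorems, there is a probability measure $\sigma$ on $T_k$ which is nonnegative on $\mathcal C$. Using $\pm\phi$ and $t=0$, we see that the restriction of $\sigma$ to $V_k$ is balanced. Using $\phi=0$ and $t=1$, we obtain $M_k\sigma(W)\geq1$. After normalising, we have a measure $\mu_k$ which is balanced on $V_k$, is concentrated on $S$, and satisfies $\mu_k(W)=1$.

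By \eqref{harnack}, $\mu_k(V_j)\leq M_j$ whenever $k>j$. So a subsequence converges, against functions in $C_c(O)$, to a Radon measure $\mu\geq0$ on $O$. This measure is balanced, since $A$ and $B$ are continuous. It is concentrated on $S$, since $S$ is closed in $O$. Finally $\mu(\ov W)\geq1$, since $\ov W$ is compact. This proves (ii).

\smallskip
\emph{Sufficiency.} Assume (i), and suppose that \eqref{AM} fails on $U$. We construct a summit for which (ii) fails. Let $c,\phi,\delta$ be as in Lemma \ref{lin}, and let $\kappa$ be as in Proposition \ref{rigid}.

By Lemma \ref{inv}(b), the relatively closed set $\{h\geq c\}\setminus U$ has a largest invariant subset $F$. For $c'>c$ the set $\{h\geq c'\}$ is invariant by (i) and misses $U$. Hence $\{h>c\}\subseteq F$. Since $\phi=0$ on $F$, Proposition \ref{rigid} shows that
\[
F\cap\ov U=\emptyset.
\]
Define
\[
S:=\{h\geq c\}\setminus F,\qquad K:=\{h\geq c\}\cap\{|\phi|\geq\kappa\}.
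\]
Then $K$ is a compact subset of $S\cap U$. It is nonempty, by Proposition \ref{rigid} applied to $\{h\geq c\}$. If $F'$ is invariant and $F\subsetneq F'\subseteq\{h\geq c\}$, then $F'$ meets $U$ by the maximality of $F$. So $F'$ meets $K$, again by Proposition \ref{rigid}. Thus $S$ is a summit.

Let $\mu$ be balanced on $O=\Om\setminus F$ and concentrated on $S$. We have $U\Subset O$, and $L\phi\leq-\chi_U$ a.e.\ on the neighbourhood $\{h>c-\delta\}$ of $S$. Lemma \ref{moll} gives $\mu(U)=0$. Now apply Lemma \ref{exhaust} and \eqref{harnack} with $W=U$. They show that $\mu$ vanishes on every compact subset of $O$. Hence (ii) fails for $S$.
\end{proof}

\section{Consequences for the Aronsson system.}\label{s4}

\subsection{Summits and orbits.}
Suppose that $A$ is locally Lipschitz, and let $X_1,\dots,X_N$ be its rows, regarded as vector fields on $\Om$. The \emph{orbit} of a point is the set reached from it by finitely many trajectories of the fields $\pm X_\alpha$. We use Bony's theorem \cite{Bo}: a relatively closed set is preserved by the local flow of a locally Lipschitz field $X$, in both time directions, if and only if $X$ is orthogonal to all its exterior normals.

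\begin{lemma}\label{orbits}
Let $A$ be locally Lipschitz. Then {\rm(i)} holds if and only if $h$ is constant on orbits. If $h\in C^1(\Om)$, this means $A\,Dh=0$. Under {\rm(i)}, a nonempty set $S\subseteq\{h=c\}$ is a summit if and only if it is a union of orbits, is open in $\{h\geq c\}$, and has a compact subset which meets each of its orbits.
\end{lemma}

\begin{proof}
By Bony's theorem, the invariant sets are the relatively closed unions of orbits. This proves the assertions about (i). It also shows that a set $S$ with the listed properties is a summit, with $F=\{h\geq c\}\setminus S$.

Conversely, a summit $S$ is open in $\{h\geq c\}$ and is a union of orbits. If $\Gamma\subseteq S$ is an orbit, then $F\cup\ov\Gamma$ is invariant and strictly contains $F$. Hence $\ov\Gamma$ meets $K$. Any compact neighbourhood of $K$ in the locally compact space $S$ therefore meets every orbit in $S$.
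\end{proof}

\subsection{The tangential and the normal system.}

\begin{proof}[\bf Proof of Corollary \ref{cortan}]
For $\tilde u$ the energy density is $h(x)$, and the matrix corresponding to $A$ is $(A(x),0)$. Write $Z=\{h\geq c\}$. The exterior normals of $Z\times\R$ are the vectors $(\nu,0)$, with $\nu$ an exterior normal of $Z$. So (i) holds for $\tilde u$ exactly when it holds for $u$. It remains to show that $\tilde u$ then has no summits.

If $(\nu,\tau)$ is an exterior normal to $Z\times\{t\}$, then $\nu$ is zero or an exterior normal to $Z$. Hence $Z\times\{t\}$ is invariant. Suppose that $S=(Z\times\R)\setminus F$ is a summit, with compact set $K$. The projection of $S$ on the $t$-axis is open and nonempty, so it is strictly larger than the compact projection of $K$. Choose $t$ in the difference. Then $F\cup(Z\times\{t\})$ is invariant, strictly contains $F$, and misses $K$. This is a contradiction.
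\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corimm}]
The rows of $A=2Du$ span $\R^n$ at each point, so $\Om$ is a single orbit. By Lemma \ref{orbits}, (i) says that $|Du|$ is constant, and $\Om$ is then the only summit. If \eqref{psi} holds, $e^\psi dx$ is balanced.

Conversely, let $\mu\neq0$ be balanced. Then $Du\,D\mu=-\mu\Delta u$ in distributions. Multiplying by the $C^1$ left inverse of $Du$, we get
\begin{equation}\label{b}
D\mu=b\mu,\qquad b:=-(Du^\top Du)^{-1}Du^\top\Delta u\in C(\Om)^n.
\end{equation}
Since $D\mu$ is a measure, $\mu=m\,dx$ with $m\in BV_{loc}$. Then \eqref{b} gives $m\in W^{1,1}_{loc}$. The functions $\log(m+\e)$ have gradients $bm/(m+\e)$, so they are locally Lipschitz uniformly in $\e>0$. As $\Om$ is connected and $m\not\equiv0$, it follows that $m>0$ and that $\psi:=\log m$ has gradient $b$. This gives \eqref{psi}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cornor}]
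At a point of rank $0$ or $N$, equation \eqref{nor} is trivial. Near a point of rank $n$, Corollary \ref{corimm} shows that $\Delta u$ lies in the range of $Du$.

If $0<r<\min\{n,N\}$, take
\[
u(x):=(\cos x_1,\ \sin x_1,\ x_2,\dots,x_r,\ 0,\dots,0).
\]
This map has rank $r$, satisfies $|Du|^2\equiv r$, and is independent of $x_n$. By Corollary \ref{cortan} it is an absolute minimiser. But $\Delta u=-(\cos x_1,\sin x_1,0,\dots,0)$ is a unit vector orthogonal to the range of $Du$.
\end{proof}

\subsection{The rank-one case and the failure of locality.}

\begin{proof}[\bf Proof of Corollary \ref{corone}]
Let $u$ be an absolute minimiser. Then $h$ is constant on orbits. Let $S$ be a summit, and let $\mu$ be given by (ii). Near a point $x_0\in S$, choose a unit vector $\xi$ in the range of $A(x_0)$ and write
\[
A=a\otimes X,\qquad X:=A^\top\xi\neq0,\qquad a:=AX/|X|^2.
\]
Here $a$ and $X$ are Lipschitz and $\xi\cdot a=1$. Let $\Phi_t$ be the local flow of $X$. For a smooth function $\zeta$ supported near $x_0$ and for small $t$, the function $\psi=\int_0^t\zeta\circ\Phi_s\,ds$ is Lipschitz and satisfies $X\cdot D\psi=\zeta\circ\Phi_t-\zeta$ a.e. Applying Lemma \ref{moll} to $\pm\psi e_\alpha$, $\alpha=1,\dots,N$, we obtain
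\[
\int(\zeta\circ\Phi_t-\zeta)\,a\,d\mu=0.
\]
So $a\mu$ is locally preserved by $\Phi_t$, and so is $\mu=\xi\cdot a\mu$. It follows that $\supp\mu$ is locally preserved and that $a\circ\Phi_t=a$ holds $\mu$-a.e.\ near $x_0$. By continuity, this identity holds on $\supp\mu$ near $x_0$. Hence $\supp\mu$ is a nonempty union of orbits, along each of which the range of $A$ is constant.

Conversely, assume the stated conditions and suppose that \eqref{AM} fails on $U$. Let $\phi$, $F$ and $S$ be as in the sufficiency part of the proof of Theorem \ref{main}. Let $\Gamma\subseteq S$ be an orbit along which the range of $A$ is spanned by a fixed unit vector $\xi$. By the maximality of $F$, the set $\ov\Gamma$ meets $U$, and hence so does $\Gamma$.

On $\Gamma$ we have $A=\xi\otimes X$, where $X=A^\top\xi$. Thus $\Gamma$ is the image of a maximal trajectory $\gamma$ of $X$, and
\[
\frac{d}{dt}\,\xi\cdot(\rho_\e*\phi)(\gamma(t))=L(\rho_\e*\phi)(\gamma(t)).
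\]
Let $I$ be a maximal open interval with $\gamma(I)\subseteq U$. By Lemma \ref{moll} and \eqref{bad}, the function $\xi\cdot\phi(\gamma(t))+t$ is nonincreasing on $I$. Since $\phi$ is bounded, so is $I$. At both endpoints $\gamma$ lies on $\partial U$, where $\phi=0$. This is impossible.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corloc}]
Both maps have the form $u=(\cos f,\sin f,0,\dots,0)$, where $f$ is analytic, $Df\neq0$ and $Df\cdot D^2f\,Df=0$. For such a map the orbits are the gradient lines of $f$, and $h=|Df|^2$ is constant on them. The range of $A$ is spanned by $(-\sin f,\cos f,0,\dots,0)$, so it is constant on no orbit. By Corollary \ref{corone}, $u$ is an absolute minimiser on an open set exactly when it has no summit there.

(a) Take $f(x)=|x|$. Then $h\equiv1$ and the orbits are rays, all of which meet the unit sphere. So $\R^n\setminus\{0\}$ is a summit. On any open subset of $\R^n\setminus\{0\}$, the map $x/|x|$ sends a summit onto a nonempty open and compact subset of $\mS^{n-1}$, hence onto the whole sphere. A convex set which omits the origin does not meet two opposite rays, so it has no summit.

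(b) Write $x=(x_1,y)$ with $y\in\R^{n-1}$, and let $g(y)=2-(|y|^2-1)^2$. On $\{|y|\leq3/2\}$ this function is positive, and its local maxima are exactly the points of $\mS^{n-2}$. The Cauchy problem
\[
Df\cdot D^2f\,Df=0,\qquad f(0,y)=0,\qquad D_1f(0,y)=g(y)
\]
is noncharacteristic. By the Cauchy--Kovalevskaya theorem it has an analytic solution near $\{0\}\times\ov{\mB_{3/2}}$.

Let $\Om=(-\e,\e)\times\mB_{5/4}$. For small $\e$, the gradient line through $x\in\Om$ crosses $\{0\}\times\mB_{3/2}$ at a point $(0,\pi(x))$, the map $\pi$ is a submersion, and $|Df|=g\circ\pi$. On the lines issuing from $\{0\}\times\mS^{n-2}$ the function $|Df|$ is maximal. Hence $D^2f\,Df=0$ there, and these lines are parallel to $e_1$. So the set of local maxima of $h$ in $\Om$ is $(-\e,\e)\times\mS^{n-2}$, and it is a summit.

Now let $\Om^\pm=\Om\cap\{\pm y_1>-1/2\}$. A summit in $\Om^\pm$ would have the form $(-\e,\e)\times Y$, where $Y$ is a nonempty proper subset of $\mS^{n-2}$ which is open and compact. There is no such set when $n\geq3$.
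\end{proof}

\subsection{Two planar examples.}
We finally apply the results to explicit maps $\R^2\to\R^2\cong\mathbb C$ of the kind studied in \cite{K1,K3}. In both examples $H=|P|^2$ and $h\equiv2$.

\begin{example}
The map $u(x,y)=e^{ix}-e^{iy}$ has rank one on the lines $x-y\in\pi\mathbb Z$ and rank two elsewhere. A direct computation shows that
\[
m(x,y):=\cos^{-2}\Big(\frac{x-y}{2}\Big)
\]
satisfies $\Div(m\,Du)=0$ wherever it is finite. Summits are open sets here, so $u$ is an absolute minimiser on the strip $\{|x-y|<\pi\}$, although its rank changes on the diagonal.

On the other hand, $u$ is an absolute minimiser on no open set which meets the boundary of the strip. Consider a small disc centred on $\{x-y=\pm\pi\}$. On this line the rows of $Du$ are $-\sin x\,(1,1)$ and $\cos x\,(1,1)$. So the disc consists of three orbits, two half-discs and a diameter, and it is a summit. By \eqref{b}, a balanced measure $\mu$ is a constant multiple of $m$ on each half-disc. Since $m$ is not integrable near the diameter, both constants vanish. On the diameter, parametrised by $x$, \eqref{div} gives $\mu\sin x=c_1\,dx$ and $\mu\cos x=c_2\,dx$. Then $c_1\cos x\equiv c_2\sin x$, so $c_1=c_2=0$ and $\mu=0$.
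\end{example}

\begin{example}
Let $u(x,y)=\int_y^xe^{it^2/2}dt$ and $\theta=(x^2-y^2)/2$. On the dense open set $\{\sin\theta\neq0\}$, $u$ is a local diffeomorphism and solves \eqref{tan}--\eqref{nor}. On this set, \eqref{psi} is equivalent to
\[
D\big(\psi+\log|\sin\theta|\big)=\frac{(y,-x)}{\sin\theta}.
\]
The curl of the right hand side vanishes only where $\sin\theta=\theta\cos\theta$, and this set has empty interior. By Corollary \ref{corimm}, $u$ is an absolute minimiser on no nonempty open subset of $\R^2$.
\end{example}

\end{document}
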